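\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Regularity on evolving manifolds]{Pseudolocality and partial regularity on evolving manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
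We prove an $\ep$-regularity theorem for an abstract geometric flow whose M\"uller quantity $\D$ is nonnegative. Near a point of almost Euclidean entropy, solutions of the heat equation give bi-H\"older coordinates on every time slice. We deduce a pseudolocality theorem, and we show that noncollapsed limits of time slices are topological manifolds outside a closed set of codimension two. This extends the regularity theory of Cheeger and Colding to a class of flows that contains the Ricci flow, the Ricci-harmonic flow, and mean curvature flow in Lorentzian manifolds of nonnegative sectional curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $g(t)$ be a smooth family of Riemannian metrics on $M$, defined on a compact interval $I$, with
\begin{equation}\label{flow}
\frac{\partial g}{\partial t}=-2\alpha .
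\end{equation}
We put $S=g^{ij}\alpha_{ij}$. To such a flow and a tangent vector $V$, R. M\"uller \cite{Mu} attached the quantity
\begin{equation}\label{D}
\D(V)=\partial_tS-\Delta S-2|\alpha|^2+2(\Rc-\alpha)(V,V)+\langle4\Div\alpha-2\nabla S,V\rangle .
\end{equation}
We write $\D\ge0$ if it is nonnegative for all $V$. This holds for the Ricci flow, static metrics with $\Rc\ge0$, List's flow, the Ricci-harmonic flow, spacelike mean curvature flow in Lorentzian manifolds of nonnegative sectional curvature, and the twisted K\"ahler-Ricci flow; see \cite{Mu,KS}.

Perelman's monotonicity formulas \cite{P} survive under this condition. M\"uller treated the reduced volume, and Cao, Guo and Tran \cite{CGT} proved the Harnack inequality for the conjugate heat kernel. Flaim and Hupp \cite{FH} characterized $\D\ge0$ by optimal transport, as a parabolic form of nonnegative Ricci curvature. Kunikawa and Sakurai \cite{KS} extended Bamler's entropy estimates, almost splitting theorem and quantitative stratification.

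In the two model cases, such formulas lead to a regularity theory. For lower Ricci bounds it is due to Cheeger and Colding \cite{Co,CC}, and for the Ricci flow to Perelman \cite{P}, Hein and Naber \cite{HN} and Bamler \cite{B1,B2}. The first theory uses comparison geometry for a fixed metric, and the second uses curvature estimates that come from the equation. Neither tool is available for \eqref{flow}. To our knowledge, it was not known whether a point of almost Euclidean entropy has a neighborhood of definite size that is homeomorphic to a ball.

In this article we establish such a regularity theory, assuming only $\D\ge0$.

\subsection{Main Results}
Let $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+S$. Solutions of $\Box u=0$ are called \emph{caloric}. We write $\mu_t$ and $d_t$ for the volume and distance of $g(t)$. For $p=(x,t_p)\in M\times I$ and $s=t_p-\tau$, let
\[
K_p=K(p;\cdot,s)=(4\pi\tau)^{-n/2}e^{-f_p},\qquad d\nu_{p;s}=K_p\,d\mu_s
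\]
be the conjugate heat kernel based at $p$ and its measure, with $\nu_{p;t_p}=\delta_x$. The pointed Nash entropy is
\[
\N_p(\tau)=\int_Mf_p\,d\nu_{p;t_p-\tau}-\frac n2 .
\]
We measure distances in space-time as Fang and Li \cite{FL} do. With $W_1$ the Wasserstein distance of $g(s)$,
\[
d^*(p,q)=\min_{s\in I,\ s\le t_p,t_q}\max\Big\{\sqrt{\max(t_p,t_q)-s},\ W_1(\nu_{p;s},\nu_{q;s})\Big\}.
\]
On a time slice $d^*\le d_t$. Finally, $B_r\subset\R^n$ is the open ball of radius $r$ about $0$, with volume $\omega_nr^n$.

Our first result is an $\ep$-regularity theorem.

\begin{theorem}\label{reg}
For every $\ep\in(0,1)$ there is $\delta=\delta(n,\ep)>0$ with the following property. Suppose that $\D\ge0$, $p=(x_0,t_0)$, $t_0-r^2/\delta\in I$ and
\[
\N_p(r^2/\delta)\ge-\delta .
\]
Put $J=I\cap(t_0-r^2,t_0+r^2)$. Then there are an open neighborhood $U\subset M\times I$ of $p$ and a caloric map $v:U\to\R^n$ with $v(p)=0$, such that $(v,t):U\to B_r\times J$ is a diffeomorphism. For $t\in J$, for $x,y$ in the slice $U_t$, and for $d=d_t(x,y)$, we have:

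{\bf a.} $(1-\ep)(d/r)^{\ep}\,d\le|v(x,t)-v(y,t)|\le(1+\ep)\,d$.

{\bf b.} $|\mu_t(U_t)-\omega_nr^n|\le\ep r^n$, and $U_{t_0}\supset B_{t_0}(x_0,(1-\ep)r)$.

{\bf c.} $d\le C\,d^*((x,t),(y,t))$, and $U$ lies between the $d^*$-balls about $p$ of radii $r/C$ and $Cr$. Here $C=C(n)$.
\end{theorem}

Secondly, an almost Euclidean region stays regular, whatever happens elsewhere.

\begin{theorem}\label{pseudo}
There are $\delta_0(n)>0$ and $C(n)$ with the following property. Let $\D\ge0$, $I=[0,T]$ and $0<\delta\le\delta_0$. Suppose that at time $0$ we have $S\ge-r^{-2}$ on $B_0(x_0,r)$, and
\[
\mathrm{Area}(\partial\Omega)^n\ge(1-\delta)\,n^n\omega_n\,\mu_0(\Omega)^{n-1}
\]
for all smooth domains $\Omega\Subset B_0(x_0,r)$. Let $0<t\le\min(T,\delta^2r^2)$.

{\bf a.} If $t_p=t$ and $\nu_{p;0}(B_0(x_0,r/2))\ge\frac12$, then $\N_p(t/2)\ge-C\delta$.

{\bf b.} For each $y\in B_0(x_0,r/4)$ there is such a point $p$ with $W_1(\nu_{p;0},\delta_y)\le C\sqrt t$.
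\end{theorem}

For small $\delta$, Theorem \ref{reg} therefore applies at these points on a scale comparable to $\sqrt t$. Thirdly, in a noncollapsed flow Theorem \ref{reg} applies outside a set of codimension two.

\begin{theorem}\label{sing}
Let $\ep,\beta\in(0,1)$ and $\Lambda<\infty$. Suppose that $\D\ge0$, $t_p-r^2\in I$ and $\N_p(r^2)\ge-\Lambda$. For $0<\rho\le r/100$ let
\[
\Sigma_\rho=\{q:\ t_q=t_p,\ d^*(p,q)\le r/100,\ \N_q(\rho^2)<-\ep\}.
\]
Then $\Sigma_\rho$ is covered by at most $C(r/\rho)^{n-2+\beta}$ closed $d^*$-balls of radius $\rho$, and
\[
\mu_{t_p}(\Sigma_\rho)\le C(\rho/r)^{2-\beta}r^n,\qquad C=C(n,\ep,\beta,\Lambda).
\]
\end{theorem}

\begin{corollary}\label{limit}
Consider a sequence of $n$-dimensional flows on $[-1,0]$ with $\D\ge0$, and points $p_j$ at time $0$ with $\N_{p_j}(1)\ge-\Lambda$. The spaces $X_j=\{q:t_q=0,\ d^*(p_j,q)\le1/100\}$, with the metrics $d^*$, subconverge in the Gromov--Hausdorff sense to a compact pointed space $(X,p_\infty)$. There is a closed set $\Sigma\subset X$ of upper Minkowski dimension at most $n-2$, such that every point of $B(p_\infty,1/100)\setminus\Sigma$ has a neighborhood bi-H\"older homeomorphic to an open subset of $\R^n$.
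\end{corollary}

\begin{remark}\rm
If $\Rc_g\ge-(n-1)g$, then $g(t)=(1+2(n-1)t)g$ satisfies $\D\ge0$. For these flows our results are versions of the structure theorem of Cheeger and Colding \cite{CC}, the estimate of Cheeger and Naber \cite{CN}, and the canonical Reifenberg theorem of Cheeger, Jiang and Naber \cite{CJN}. Smoothed convex polyhedral surfaces, multiplied by flat tori, show that no curvature bound can be concluded and that the codimension two is optimal. For the Ricci flow one has curvature bounds as well \cite{P,B1,B2,FL}. Guo, Huang and Phong \cite{GHP} proved a pseudolocality theorem for List's flow.

In the remaining examples above, our constants do not depend on the target manifold, the ambient space-time or the twisting form. We also note that the past of the flow is essential in Theorem \ref{reg}: small entropy and a lower scalar curvature bound for a single metric do not control distances \cite{LNN}.
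\end{remark}

\begin{remark}\rm
Several ideas in the proof have precedents. Renormalizing a splitting map at each scale comes from \cite{CJN}, the covering argument from \cite{CN}, and the use of functions of linear growth from \cite{CCM}. Differences of potentials are used for cone splitting in \cite{B2,KS}. The Fisher metric in Lemma \ref{exist} is implicit in \cite{B1} and is studied by Ge \cite{Ge} and by Chow and Koirala \cite{CK}. The latter use it to produce splitting maps on Ricci flows, and Ge applies a weighted Bochner identity to a distinguished line, as we do in Lemma \ref{codim}. Local entropy bounds for the Ricci flow related to Theorem \ref{pseudo}a appear in \cite{P,CMZ}. What replaces curvature estimates and comparison geometry here is a direct comparison of two heat kernels (Lemmas \ref{sep} and \ref{cone}) and a sharp volume bound on each time slice (Proposition \ref{geom}).
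\end{remark}

\section{Preliminaries}
This section collects the analytic tools. From now on $\D\ge0$, and $C$ denotes constants depending only on $n$ unless stated otherwise.

\subsection{Evolution Equations}
Taking $V=0$ and $|V|\to\infty$ in \eqref{D}, and using the maximum principle, we get
\begin{equation}\label{S}
\Box S\ge2|\alpha|^2,\qquad \Rc\ge\alpha,\qquad S\ge-\frac{n}{2(t-\min I)} .
\end{equation}
In particular the flow is a super Ricci flow.

When $p$ and $\tau$ are understood, we write $f=f_p$ and $\nu=\nu_{p;t_p-\tau}$, and $\|\cdot\|_k$ and $\Var$ refer to $\nu$. Recall that $\frac d{dt}\int\phi\,d\nu_{p;t}=\int\Box\phi\,d\nu_{p;t}$. If $\phi$ is given at time $s$, then $P\phi(p)=\int\phi\,d\nu_{p;s}$ is its caloric extension to later times.

For a caloric map $v=(v^1,\dots,v^k)$ we put
\[
\Gamma=\big(\langle\nabla v^a,\nabla v^b\rangle\big)_{a,b},\qquad A_p(\tau)=\int\Gamma\,d\nu_{p;t_p-\tau}.
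\]
For a caloric function $u$ we write $\E_\tau(u)=\|\nabla u\|_2^2$, and $\E_\tau(\cdot,\cdot)$ is the associated bilinear form. Since $\Box|\nabla u|^2\le-2|\nabla^2u|^2$ and $\Box u^2=-2|\nabla u|^2$,
\begin{equation}\label{energy}
\frac d{d\tau}\E_\tau(u)\ge2\|\nabla^2u\|_2^2,\qquad \Var(u)=2\int_0^\tau\E_\sigma(u)\,d\sigma .
\end{equation}
Thus $A_p(\tau)$ is nondecreasing, with $A_p(0)=\Gamma(p)$. The next lemma holds on every closed super Ricci flow.

\begin{lemma}\label{srf}
{\bf a.} $|\nabla P\phi|\le P|\nabla\phi|$, and $W_1(\nu_{p;s},\nu_{q;s})$ is nondecreasing in $s$.

{\bf b.} For $\phi$ given at time $t_p-\tau$,
\[
2\tau|\nabla P\phi|^2(p)\le\Var(\phi)\le2\tau\|\nabla\phi\|_2^2,\qquad \Big\|\phi-\int\phi\,d\nu\Big\|_1\le C\sqrt\tau\,\|\nabla\phi\|_1 .
\]

{\bf c.} For $\phi\ge0$ given at time $t_p-\sigma$ with $\sigma\ge3\tau$, we have $\|P\phi\|_4\le\|\phi\|_{L^2(\nu_{p;t_p-\sigma})}$.

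{\bf d.} $\iint d^2\,d\nu\,d\nu\le H_n\tau$, where $H_n=(n-1)\pi^2/2+4$. Hence there is a \emph{center}, that is, a point $z$ with $\int d^2(z,\cdot)\,d\nu\le H_n\tau$. It satisfies
\[
\nu\{d(z,\cdot)\ge\rho\}\le2\exp\big(-(\rho-\sqrt{2H_n\tau})_+^2/8\tau\big).
\]
\end{lemma}
\begin{proof}
For {\bf a}, {\bf b} and {\bf d} see \cite[Sections 2, 3, 11]{B1} and \cite[Section 3]{KS}. Part {\bf c} follows from the logarithmic Sobolev inequality of \cite[Theorem 1.5]{HaN} by the argument of Gross \cite{Gr}, as in \cite[Theorem 12.1]{B1}.
\end{proof}

\subsection{Entropy Formulas}
Define
\[
\Psi=\alpha+\nabla^2f-\frac g{2\tau},\qquad w=w_p=\tau(2\Delta f-|\nabla f|^2+S)+f-n,
\]
and put $\W_p(\tau)=\int w\,d\nu$ and $\F=\int(|\nabla f|^2+S)\,d\nu$. We also write $\N^s(p)=\N_p(t_p-s)$. The first inequality below is a consequence of \cite[Theorem 1.1]{CGT}. The rest is in \cite[Sections 4, 5]{KS}, following \cite{B1}.

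\begin{lemma}\label{ent}
{\bf a.} $\Box^*(wK_p)\le-2\tau|\Psi|^2K_p$. Moreover $\N_p(0+)=0$ and
\[
(\tau\N_p)'=\W_p,\qquad \W_p'\le-2\tau\|\Psi\|_2^2,\qquad \tau\N_p'=\tau\F-\frac n2\le0 .
\]

{\bf b.} If $t_p-2\tau\in I$, then $\tau\|\nabla f\|_2^2\le n$ and $\Var(f)\le2n$. The ball of radius $\sqrt{2H_n\tau}$ about a center has volume at least $C^{-1}e^{\N_p(\tau)}\tau^{n/2}$.

{\bf c.} If $S(\cdot,s)\ge-a$ with $a\ge0$, then at $(x,t)$ we have $|\nabla\N^s|^2\le\frac n{2(t-s)}+a$ and
\[
\Box\N^s=\int\frac{|\nabla_xK|^2}{K}\,d\mu_s-\frac n{2(t-s)}\le0 .
\]
\end{lemma}

\subsection{Change of Base Point}
By Lemma \ref{srf}a, $d^*$ is a metric. It is continuous on $M\times I$. If $d^*(p,q)\le r$, then $|t_p-t_q|\le r^2$, and $W_1(\nu_{p;s},\nu_{q;s})\le r$ whenever $s\le\max(t_p,t_q)-r^2$ or $s=\min I$. Lemma \ref{srf}d and Chebyshev's inequality give
\begin{equation}\label{conc}
\nu_{p;t_p-\sigma}\{y:\ d^*(p,(y,t_p-\sigma))>r\}\le H_n\sigma/r^2\qquad(\sigma\le r^2).
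\end{equation}

\begin{lemma}\label{base}
Let $d^*(p,q)\le r$, $\tau\ge16r^2$ and $s=t_p-\tau\in I$.

{\bf a.} $\int|\phi|\,d\nu_{q;s}\le C\big(\int\phi^2d\nu_{p;s}\big)^{1/2}$ for every $\phi$.

{\bf b.} If $t_p-2\tau\in I$, then $|\N^s(p)-\N^s(q)|\le Cr/\sqrt\tau$.

{\bf c.} If $u$ is caloric, then $|u(q)-u(p)|\le Cr\,\E_{16r^2}(u)^{1/2}$, the energy being based at $p$.
\end{lemma}
\begin{proof}
Put $s'=\max(t_p,t_q)-r^2$, so that $s'-s\ge15\tau/16$.

{\bf a.} We use F.-Y. Wang's argument \cite{Wa}. Let $u=P|\phi|$, and let $\gamma:[s,s']\to M$ be a minimal $g(s')$-geodesic from $x$ to $y$. By Lemma \ref{srf}a, the function $F(\sigma)=P(u^2(\cdot,\sigma))(\gamma(\sigma),s')$ satisfies
\[
F'\le-2P|\nabla u|^2+2|\dot\gamma|\big(F\,P|\nabla u|^2\big)^{1/2}\le\tfrac12|\dot\gamma|^2F .
\]
Hence $u(y,s')\le P(\phi^2)(x,s')^{1/2}\exp(d_{s'}^2(x,y)/60r^2)$. Integrate against $d\nu_{p;s'}(x)\,d\nu_{q;s'}(y)$ and apply Cauchy--Schwarz. The two measures have centers at distance at most $Cr$, so Lemma \ref{srf}d gives $\iint e^{d^2/30r^2}\le C$.

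{\bf b.} By Lemma \ref{ent}c and \eqref{S}, $\N^s(\cdot,s')$ is $C\tau^{-1/2}$-Lipschitz. Its integrals against $\nu_{p;s'}$ and $\nu_{q;s'}$ thus differ by at most $Cr/\sqrt\tau$. They are within $Cr^2/\tau$ of $\N^s(p)$ and $\N^s(q)$, by the bounds on $\Box\N^s$.

{\bf c.} Apply {\bf a} to $u-u(p)$ with $\tau=16r^2$, and use Lemma \ref{srf}b.
\end{proof}

\begin{lemma}\label{pack}
{\bf a.} If $t_p-32r^2\in I$, then every time slice of $\{d^*(p,\cdot)\le r\}$ has volume at most $Cr^n$.

{\bf b.} Let $\gamma\in(0,1)$ and $t-128r^2\in I$. Suppose that the points $q_1,\dots,q_m$ at time $t$ satisfy $d^*(q_1,q_a)\le r$, $d^*(q_a,q_b)>\gamma r$ for $a\ne b$, and $\N_{q_a}(r^2)\ge-\Lambda$. Then $m\le C(n,\gamma,\Lambda)$.
\end{lemma}
\begin{proof}
{\bf a.} Let $\Omega$ be a slice of volume $|\Omega|>0$, let $s=t_p-16r^2$, and let $h$ be the average of $K_q(\cdot,s)$ over $q\in\Omega$. The integral of a positive caloric function $u$ has derivative $-\int Su\,d\mu$, so \eqref{S} gives $h\le C/|\Omega|$. Jensen's inequality gives $\int h\log h\ge\int h\log K_p$. Therefore $\log(|\Omega|/r^n)\le C+\int f_p\,h\,d\mu_s$. The last integral is at most $\N_p(16r^2)+\frac n2+C\Var(f_p)^{1/2}\le C$, by Lemmas \ref{base}a and \ref{ent}.

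{\bf b.} Let $\sigma=\gamma^2r^2/100H_n$. At time $t-\sigma$ the measures $\nu_{q_a}$ are more than $\gamma r$ apart in $W_1$. So the balls of radius $\sqrt{2H_n\sigma}$ about their centers are disjoint. These balls lie in $\{d^*(q_1,\cdot)\le2r\}$. Now compare Lemma \ref{ent}b with {\bf a}.
\end{proof}

To compare two kernels at a time $s<t_p,t_q$, put $\tau_p=t_p-s$, $\tau_q=t_q-s$ and
\[
\ell=\log\frac{K_q}{K_p},\quad \bar K=\sqrt{K_pK_q},\quad Z=\int\bar K\,d\mu_s,\quad \Theta=\int\frac{(K_p-K_q)^2}{K_p+K_q}\,d\mu_s .
\]

\begin{lemma}\label{two}
{\bf a.} $2(1-Z)\le\Theta\le4(1-Z)$ and $Z^2\le1-\Theta/2$.

{\bf b.} $(1-\Theta/2)\,W_1(\nu_{p;s},\nu_{q;s})^2\le2(\tau_p+\tau_q)\,\Theta$.

{\bf c.} If $d^*(p,q)\le r$ and $\tau_p\ge2r^2$, then $\Theta\le r/\sqrt{\tau_p}$.

{\bf d.} For convex $\Phi\in C^{1,1}_{\rm loc}(0,\infty)$,
\[
\frac d{ds}\int\Phi(e^\ell)\,d\nu_{p;s}=\int\Phi''(e^\ell)e^{2\ell}|\nabla\ell|^2d\nu_{p;s}.
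\]
In particular $-\frac{dZ}{ds}=\frac14\int|\nabla\ell|^2\bar K\,d\mu_s$ and $\frac{d\Theta}{ds}\le2\int|\nabla\ell|^2\min(K_p,K_q)\,d\mu_s$.
\end{lemma}
\begin{proof}
{\bf a.} The first claim holds pointwise for the integrands. The second follows from Cauchy--Schwarz and $\int K_pK_q/(K_p+K_q)=(2-\Theta)/4$.

{\bf b.} Let $\phi$ be $1$-Lipschitz, with means $\pm b/2$ under the two measures. By Cauchy--Schwarz and Lemma \ref{srf}b,
\[
b^2\le\Theta\int\phi^2(K_p+K_q)\le\Theta\,(2\tau_p+2\tau_q+b^2/2).
\]

{\bf c.} We have $\Theta\le\int|K_p-K_q|=\sup_{|\phi|\le1}(P\phi(p)-P\phi(q))$. At time $\max(t_p,t_q)-r^2$, the function $P\phi$ is $\tau_p^{-1/2}$-Lipschitz by Lemma \ref{srf}b.

{\bf d.} The ratio $z=e^\ell$ solves $-\partial_sz=\Delta z-2\langle\nabla f_p,\nabla z\rangle$. Integrate by parts, and then take $\Phi=-\sqrt z$ and $\Phi=(z-1)^2/(z+1)$.
\end{proof}

\section{Estimates on Caloric Maps}
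In this section we construct caloric coordinates near a point of small entropy. We show that they do not degenerate on small scales, and then that they control volume and distance.

\subsection{A Gradient Estimate}
\begin{lemma}\label{grad}
Let $v=(v^1,\dots,v^k)$, $k\le n$, be caloric on $[t_p-6\tau,t_p]$ with $v(p)=0$. Suppose that $|A_p(\sigma)-\Id|\le e\le1$ in operator norm for $\sigma\in[\tau,6\tau]$. Put $Y=\sum_av^a\nabla v^a$. Then at time $t_p-\tau$:

{\bf a.} $\|\Gamma-\Id\|_2\le Ce^{1/4}$ and $\|Y\|_2^2\le C\tau$.

{\bf b.} We have
\[
\tau\Big\|\nabla f-\frac Y{2\tau}\Big\|_2^2+\Big(\frac n2-\tau\F\Big)+\tau\int S\,d\nu\le\frac{n-k}2+Ce^{1/4}+C\sqrt\tau\,\|\nabla^2v\|_2 .
\]
\end{lemma}
\begin{proof}
Let $u=\xi\cdot v$ with $|\xi|=1$, and let $h=(|\nabla u|-1)_+$. By \eqref{energy} there is $\sigma\in[3\tau,6\tau]$ at which $\|\nabla^2u\|_2^2\le e/3\tau$. There $|\nabla u|$ has variance at most $4e$ and mean at most $1+e$, so $\|h\|_2\le3\sqrt e$. Since $h\le Ph$ at later times, Lemma \ref{srf}c gives $\|h\|_4\le3\sqrt e$ at time $t_p-\tau$.

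Thus the positive part of $|\nabla u|^2-1$ has $L^2$ norm at most $15\sqrt e$. The negative part is bounded by $1$, and its integral is at most $16\sqrt e$ because $\E_\tau(u)\ge1-e$. Polarization gives the bound for $\Gamma-\Id$.

Next, $\|v\|_2^2\le2k\tau(1+e)$ by \eqref{energy}, and $\|v\|_4^2\le C\tau$ by Lemma \ref{srf}c. Hence
\begin{gather*}
\|Y\|_2^2=\int\Gamma_{ab}v^av^b\,d\nu\le2k\tau+C\tau e^{1/4},\\
\int\langle\nabla f,Y\rangle\,d\nu=\tr A_p(\tau)+\int v\cdot\Delta v\,d\nu\ge k(1-e)-C\sqrt\tau\,\|\nabla^2v\|_2 .
\end{gather*}
Expanding the square in {\bf b} finishes the proof.
\end{proof}

\subsection{Charts}
It is convenient to work with sequences.

\begin{definition}\rm
A \emph{pointed sequence} is a sequence of $n$-dimensional flows with $\D\ge0$ and $\min I_j\to-\infty$, together with points $p_j$ at time $0$. We suppress the index $j$, and limits refer to $j\to\infty$. A sequence of points $q$ is \emph{bounded} if $d^*(p,q)$ is bounded. The sequence is \emph{self-similar at $q$} if there is $N\in\R$ with $\N_q(\tau)\to N$ for every $\tau>0$. It is \emph{flat} if this holds at $p$ with $N=0$.

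A \emph{$k$-chart at $q$} is a sequence of caloric maps to $\R^k$, defined for $t\ge-T_j$ with $T_j\to\infty$, such that $A_q(\tau)\to\Id$ for every $\tau>0$.
\end{definition}

By monotonicity these limits are locally uniform in $\tau>0$. By \eqref{S}, $S\ge-o(1)$ on bounded time intervals. By \eqref{energy}, a chart satisfies
\begin{equation}\label{hess}
\int_a^b\|\nabla^2v\|_2^2\,d\tau\to0\qquad(0<a<b<\infty).
\end{equation}
Lemmas \ref{base}a and \ref{grad}a give the following rule. If $v$ is a chart at $q$ and $d^*(q,q')\le r$ for a fixed $r>0$, then
\begin{equation}\label{transfer}
A_{q'}(\tau)\to\Id\qquad\text{for every }\tau\ge17r^2 .
\end{equation}
By Lemma \ref{base}b and the monotonicity of $\N$, a flat sequence stays flat if we move the base point to a bounded $q$. It also stays flat if we then rescale the metrics by $r_j^{-2}$, with $r_j>0$ bounded.

We will often use that a statement valid along every bounded sequence of points or scales holds uniformly on bounded sets.

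\begin{lemma}\label{exist}
A flat sequence has an $n$-chart at $p$.
\end{lemma}
\begin{proof}
Choose $T\to\infty$ and $\rho\to0$ so slowly that $T\rho^{-2}\N_p(T)\to0$, and put $s=-T$. For a point $q$ with $\tau=t_q-s>0$, take an orthonormal basis at $q$ and set
\[
G_{ab}=2\tau\int\frac{\partial_aK\,\partial_bK}{K}\,d\mu_s,
\]
where $K=K(q;\cdot,s)$ is differentiated in the base point. Let $v^a$ be the caloric extension of $2\tau\,\partial_aK/K$ from time $s$. Then $v(q)=0$, $\partial_bv^a(q)=G_{ab}$ and $\int v^av^b\,d\nu_{q;s}=2\tau G_{ab}$. By \eqref{energy}, $A_q(0)=G^2$ and the mean of $A_q$ over $[0,\tau]$ is $G$. Since $A_q$ is monotone, $G\le\Id$ and
\begin{equation}\label{G}
G^2\le A_q(\sigma)\le2G-G^2\le\Id\qquad(\sigma\le\tau/2).
\end{equation}

By Lemma \ref{ent}c, $-\Box\N^s=\tr(\Id-G)/2\tau$. As $\N^s\le0$, the integral of this function against $d\nu_{p;t}\,dt$ over $[-\rho^2,0]$ is at most $|\N_p(T)|$. By \eqref{conc} there is therefore a point $q$ with $d^*(p,q)\le\sqrt{2H_n}\,\rho$ and $\tr(\Id-G)\le4T\rho^{-2}|\N_p(T)|\to0$. Then $v$ is a chart at $q$ by \eqref{G}, and at $p$ by \eqref{transfer}.
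\end{proof}

\subsection{Change of Scale}
\begin{lemma}\label{double}
There is $\theta=\theta(n)\in(0,1)$ with the following property. For each $\ep\in(0,\frac12)$ there is $\delta>0$ such that, if $t_p-\tau/\delta\in I$ and $\N_p(\tau/\delta)\ge-\delta$, then every caloric function $u$ on $[t_p-\tau,t_p]$ satisfies
\[
\E_{\theta\tau}(u)\ge(1-\ep)\E_\tau(u)\quad\Longrightarrow\quad \E_{\theta^2\tau}(u)\ge(1-\ep)\E_{\theta\tau}(u).
\]
\end{lemma}
\begin{proof}
The constant $\theta$ is chosen below. If the claim fails, we get a flat sequence and counterexamples $u$ with $\tau=1$ and $\E_1(u)=1$. Let $v$ be an $n$-chart at $p$. Write $u=\xi\cdot v+\phi$ with $\E_1(\phi,v^a)=0$ for all $a$. Then $|\xi|\le2$ and $\E_1(\phi)\le1$.

The form $\E_1-\E_\sigma$ is positive semidefinite and tends to $0$ on each $v^a$. By Cauchy--Schwarz, uniformly for $\sigma\in[\theta^2,1]$,
\begin{equation}\label{orth}
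\E_\sigma(\phi,v^a)\to0,\qquad (\E_1-\E_\sigma)(u)=(\E_1-\E_\sigma)(\phi)+o(1).
\end{equation}
Where $|\Gamma-\Id|\le\frac12$, the $n$ gradients $\nabla v^a$ form a basis. So everywhere
\[
|\nabla\phi|\le2\sum_a|\langle\nabla\phi,\nabla v^a\rangle|+2|\Gamma-\Id|\,|\nabla\phi| .
\]
Apply the $L^1$ Poincar\'e inequality to each $\langle\nabla\phi,\nabla v^a\rangle$ at time $-\sigma$. With \eqref{orth} and Lemma \ref{grad}a this gives
\[
\|\nabla\phi\|_1\le C\sqrt\sigma\,\big(\|\nabla^2\phi\|_2+\|\nabla^2v\|_2\big)+o(1).
\]
The $L^2$ Poincar\'e inequality gives $\|\nabla\phi\|_2\le\|\nabla\phi\|_1+\sqrt{2\sigma}\,\|\nabla^2\phi\|_2$. Hence, with $C_1=C_1(n)$,
\[
\E_\sigma(\phi)\le C_1\sigma\frac d{d\sigma}\E_\sigma(\phi)+C\|\nabla^2v\|_2^2+o(1).
\]
Take $\theta=e^{-4C_1}$ and integrate against $d\sigma/\sigma$ over $[\theta,1]$. By \eqref{hess} and monotonicity, $\E_\theta(\phi)\le\frac14(\E_1-\E_\theta)(\phi)+o(1)$. Now \eqref{orth} yields
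\[
(\E_\theta-\E_{\theta^2})(u)\le\E_\theta(\phi)+o(1)\le\frac\ep4+o(1)<\ep\,\E_\theta(u),
\]
a contradiction.
\end{proof}

For the rest of this section we fix a flat sequence and an $n$-chart $v$ at $p$, with $v(p)=0$. By Lemma \ref{base}c, $v$ is bounded along bounded sequences.

\begin{proposition}\label{scale}
Let $q$ be bounded.

{\bf a.} The map $v$ is a chart at $q$, and there are $\ep_j\to0$ such that
\[
(1-\ep_j)\tau^{\ep_j}\Id\le A_q(\tau)\le(1+\ep_j)\Id\qquad(0<\tau\le1).
\]
For large $j$, $\Gamma(q)$ is invertible and $\Gamma(q)\le(1+\ep_j)\Id$.

{\bf b.} If $r_j>0$ is bounded, then $r^{-1}A_q(r^2)^{-1/2}(v-v(q))$ is a chart at $q$ for the flows rescaled by $r^{-2}$.
\end{proposition}
\begin{proof}
Fix $\ep\in(0,\frac12)$ and a large $T$. By \eqref{transfer}, for large $j$,
\begin{equation}\label{slow}
A_q(\theta\tau)\ge(1-\ep)A_q(\tau)
\end{equation}
holds for $\tau\in[\theta T,T]$. Lemma \ref{double} applies at $q$ for all $\tau\le T$, to every function $\xi\cdot v$. By induction \eqref{slow} holds for all $\tau\in(0,T]$. A diagonal argument lets $\ep\to0$ and $T\to\infty$ with $j$.

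Together with \eqref{transfer} and the monotonicity of $A_q$, this gives all claims except invertibility. If $\nabla(\xi\cdot v)$ vanished at $q$ for some $\xi\ne0$, smoothness of the $j$-th flow would give $\E_\tau(\xi\cdot v)=O(\tau)$ as $\tau\to0$. This contradicts the lower bound once $\ep_j<1$.
\end{proof}

\subsection{Volume and Distance}
We first show that $v$ separates points.

\begin{lemma}\label{sep}
There is $C_0=C_0(n)\ge1$ such that every bounded $q$ satisfies
\[
d^*(p,q)\le C_0\big(|v(q)|+|t_q|^{1/2}\big)+o(1).
\]
\end{lemma}
\begin{proof}
Pass to a subsequence along which $|v(q)|+|t_q|^{1/2}$ converges, and let $\rho$ exceed the limit. Work at times $s=-\tau$ with $\tau\ge2\rho^2$. Put
\[
Y_p=\sum_av^a\nabla v^a,\qquad Y_q=\sum_a(v^a-v^a(q))\nabla v^a .
\]
Since $v$ is an $n$-chart at both points, Lemma \ref{grad}b and \eqref{hess} show that $\nabla f_p-Y_p/2\tau_p\to0$ in $L^2(d\nu_{p;s}\,ds)$ on compact intervals, and likewise for $q$. By Lemma \ref{grad}a,
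\[
\Big\|\frac{Y_p}{2\tau_p}-\frac{Y_q}{2\tau_q}\Big\|_{L^2(\nu_{p;s})}\le\frac{C\rho^2}{\tau^{3/2}}+\frac{C\rho}\tau\le\frac{C\rho}\tau .
\]
As $\nabla\ell=\nabla f_p-\nabla f_q$, Lemma \ref{two}d gives, for fixed $\tau'>\tau$,
\[
\Theta|_{s=-\tau}\le\Theta|_{s=-\tau'}+C\rho^2/\tau+o(1).
\]
By Lemma \ref{two}c the first term on the right tends to $0$ as $\tau'\to\infty$, uniformly in $j$. So $\Theta\le1$ at time $-C'\rho^2$, for a suitable $C'(n)$ and large $j$. At that time $W_1\le C\rho$ by Lemma \ref{two}b. Hence $d^*(p,q)\le C\rho$.
\end{proof}

\begin{proposition}\label{geom}
Fix $R>0$ and put
\[
U(R)=\{q:\ d^*(p,q)<3C_0R,\ |v(q)|<R,\ |t_q|<R^2\}.
\]

{\bf a.} For large $j$, the map $(v,t)$ is injective on $\{d^*(p,\cdot)\le R\}$. It is a diffeomorphism from $U(R)$ onto $B_R\times(I\cap(-R^2,R^2))$.

{\bf b.} The volumes of the time slices of $U(R)$ tend uniformly to $\omega_nR^n$.

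{\bf c.} If $(x,t)$ and $(y,t)$ are bounded, then $d_t(x,y)=|v(x,t)-v(y,t)|+o(1)$.
\end{proposition}
\begin{proof}
{\bf a.} Suppose that $q\ne q'$ are bounded and have the same image. Rescale at $q$ with $r=d^*(q,q')$. Lemma \ref{sep}, applied to the chart of Proposition \ref{scale}b, gives $1\le o(1)$. This proves injectivity, for every fixed radius.

By Proposition \ref{scale}a, $(v,t)$ is a local diffeomorphism on $U(R)$. By Lemma \ref{sep}, the closure of $U(R)$ misses $\{d^*(p,\cdot)=3C_0R\}$, so the map is proper. Its image is thus nonempty, open and closed in the connected target.

{\bf b.} We may move the base point to the zero of $v$ in the given slice. So it suffices to treat $\Omega=U(R)_0$. Since $\Gamma\le(1+o(1))\Id$ on $\Omega$, we have $\mu_0(\Omega)\ge\omega_nR^n-o(1)$.

For the upper bound fix $\kappa,\sigma\in(0,1)$. Let $\Omega'$ be the set of points at time $-\sigma$ where
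\[
d^*(p,\cdot)\le3C_0R+1,\qquad |v|<R+\kappa,\qquad \det\Gamma\ge(1-\kappa)^2 .
\]
By injectivity, $\mu_{-\sigma}(\Omega')\le\omega_n(R+\kappa)^n/(1-\kappa)$. The map $v$ is a chart at every sequence of points $q\in\Omega$. So \eqref{conc}, the variance formula \eqref{energy} and Lemma \ref{grad}a give, uniformly on $\Omega$,
\[
\nu_{q;-\sigma}(\Omega')\ge1-C\sigma/\kappa^2-o(1).
\]
Since $S\ge-o(1)$, we also have $\int_MK(x,0;y,-\sigma)\,d\mu_0(x)\le1+o(1)$ for all $y$. Integrating over $\Omega$,
\[
\big(1-C\sigma/\kappa^2-o(1)\big)\mu_0(\Omega)\le(1+o(1))\,\mu_{-\sigma}(\Omega').
\]
Let $j\to\infty$, then $\sigma\to0$, then $\kappa\to0$.

{\bf c.} We may assume $(x,t)=p$. Put $q=(y,0)$, choose $R>|v(q)|+2$, and let $v^{-1}$ be the inverse of $v$ on $U(R)_0$. The singular values of $dv$ are at most $1+o(1)$. Hence the Jacobian $\mathcal J$ of $v^{-1}$ satisfies $\mathcal J\ge1-o(1)$ and $\|dv^{-1}\|\le(1+o(1))\mathcal J$. By {\bf b}, $\mathcal J\to1$ in $L^1(B_R)$, and so
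\begin{equation}\label{inv}
\int_{B_R}\big(\|dv^{-1}\|-1\big)_+\to0 .
\end{equation}

Let $\phi=d_0(x,v^{-1}(\cdot))$, so that $|\nabla\phi|\le\|dv^{-1}\|$. Write $\phi_E$ for its Lebesgue average over a set $E$. For $r\le1$ consider the ellipsoids
\[
E_r=v(q)+A_q(r^2)^{1/2}B_r .
\]
Then $E_{r/2}\subset E_r$, and $|E_r|\le C|E_{r/2}|$ by Proposition \ref{scale}b. Apply \eqref{inv} on the unit ball to the rescaled charts of Proposition \ref{scale}b; their inverses correspond to $v^{-1}$ by {\bf a}. The Euclidean Poincar\'e inequality then shows that the average of $|\phi-\phi_{E_r}|$ over $E_r$ is at most $Cr$. For large $j$ this holds for all $r\in(0,1]$ at once. Summing over dyadic radii and using the continuity of $\phi$, we get $|\phi(v(q))-\phi_{E_r}|\le Cr$.

Now fix $r\le\frac12$. For large $j$, the round ball $v(q)+B_r$ lies in $E_{2r}$ and has comparable volume. Hence $|\phi(v(q))-\phi_{v(q)+B_r}|\le Cr$, and the same holds with $p$ in place of $q$. Sliding $B_r$ along the segment from $0$ to $v(q)$ and using \eqref{inv}, we obtain
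\[
d_0(x,y)=\phi(v(q))-\phi(0)\le|v(q)|+Cr+o(1).
\]
As $r$ is arbitrary, $d_0(x,y)\le|v(q)|+o(1)$. In particular a minimal geodesic from $x$ to $y$ consists of bounded points. Along it $\Gamma\le(1+o(1))\Id$, which gives the reverse inequality.
\end{proof}

\section{Estimates on the Singular Set}
In this section we show that self-similar points of nonzero entropy spread out in at most $n-2$ directions. We then prove the theorems of the introduction.

If a sequence is self-similar at $p$, then the concave functions $\tau\N_p$ converge to $N\tau$. By Lemma \ref{ent}a,
\begin{equation}\label{sol}
\W_p(\tau)\to N,\qquad \int_a^b\|\Psi\|_2^2\,d\tau\to0\qquad(0<a<b<\infty).
\end{equation}
We will also use a diagonal argument that we call \emph{blowing down}. Suppose that monotone functions $F_j$ converge pointwise to $F$, and that $F(\tau)\to F_\infty$ as $\tau\to\infty$. If $r_j\to\infty$ slowly enough, then $F_j(r_j^2\tau)\to F_\infty$ for every $\tau>0$. We rescale the flows by such factors $r_j^{-2}$.

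\subsection{Cone Splitting}
\begin{lemma}\label{cone}
Let $q$ be bounded, with $t_q=0$ and $d^*(p,q)>\gamma$ for a fixed $\gamma>0$. Suppose that the sequence is self-similar at $p$ and at $q$. Then there are caloric functions $u$, defined for $t\ge-T_j$ with $T_j\to\infty$, such that for large $j$
\[
u(q)-u(p)\ge\gamma/4,\qquad \E_\tau(u)\le1\quad\text{at $p$, for }\tau\le T_j/2 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{base}b the two limits $N$ agree. We first claim that
\begin{equation}\label{w}
\|w_p-N\|_1\to0\quad\text{locally uniformly in }\tau>0 .
\end{equation}
Let $|\phi|\le1$ at time $-\tau$, and extend $\phi$ calorically. Fix $\sigma\ll\tau$. By \eqref{sol} there is $\sigma'\in[\sigma,2\sigma]$ at which $\|\Psi\|_2\to0$. Since $\Box^*(wK_p)\le0$, the integrals $\int\phi\,(w-N)\,d\nu$ at the times $-\tau$ and $-\sigma'$ differ by at most $\W_p(\sigma')-\W_p(\tau)\to0$. At time $-\sigma'$ we write, as in \cite{CGT},
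\[
w=\sigma'\tr\Psi+\sigma'(\Delta f-|\nabla f|^2)+f-\tfrac n2 .
\]
Integration by parts gives
\[
\Big|\int\phi\,(w-N)\,d\nu\Big|\le\sigma'\|\nabla\phi\|_2\|\nabla f\|_2+\big(\Var(\phi)\Var(f)\big)^{1/2}+o(1).
\]
At this time $|\nabla\phi|\le\tau^{-1/2}$ by Lemma \ref{srf}b. By Lemma \ref{ent}b the right side is at most $C\sqrt{\sigma/\tau}+o(1)$. This proves \eqref{w}, and the same holds at $q$.

Next we show that $\tau(1-Z)$ is asymptotically nondecreasing in $\tau$. Here $\ell=f_p-f_q$, and
\[
w_p-w_q=2\tau\bar K^{-1}\Div(\bar K\nabla\ell)+\ell .
\]
Fix $L\ge1$ and a function $\psi\in C_c^\infty(\R)$ with $\psi(x)=x$ on $[-L,L]$, $|\psi(x)|\le|x|$ and $|\psi'|\le C$. Multiply by $\psi(\ell)\bar K$ and integrate. On the support of $\psi(\ell)$ the three kernels are comparable, so \eqref{w} gives
\[
2\tau\int\psi'(\ell)|\nabla\ell|^2\bar K=\int\ell\,\psi(\ell)\bar K+o(1).
\]
Moreover $1-Z=\int(\cosh(\ell/2)-1)\bar K\ge\frac18\int\ell^2\bar K$. By Lemma \ref{two}d,
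\[
\tau\frac{dZ}{d\tau}\le1-Z+C\tau\int_{|\ell|>L}|\nabla\ell|^2\bar K+o(1).
\]
To bound the tail, apply Lemma \ref{two}d to $\Phi(z)=(\sqrt z-e^{L/2})_+^2$. We have $0\le\Phi\le z$, and $\Phi''=\frac12e^{L/2}z^{-3/2}$ for $z>e^L$. Doing the same with $p$ and $q$ exchanged, we find on any time interval
\[
\int\!\!\int_{|\ell|>L}|\nabla\ell|^2\bar K\,d\mu\,d\tau\le4e^{-L/2}.
\]
Integrate in $\tau$, let $j\to\infty$, and then let $L\to\infty$. For each fixed $T>\gamma^2$ we get
\[
\tau(1-Z)\big|_{\tau=T}\ge\tau(1-Z)\big|_{\tau=\gamma^2}-o(1).
\]

At $\tau=\gamma^2$ we have $W_1>\gamma$. Parts {\bf b} and {\bf a} of Lemma \ref{two} then give $\Theta\ge\frac29$ and $1-Z\ge\frac1{18}$. Hence $T\Theta\ge\gamma^2/9-o(1)$ at $\tau=T$. Let $T=T_j\to\infty$ so slowly that $T\Theta\ge\gamma^2/16$, and let $u$ be the caloric extension from time $-T$ of
\[
\sqrt{T/\Theta}\ \frac{K_q-K_p}{K_q+K_p}.
\]
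Then $u(q)-u(p)=\sqrt{T\Theta}\ge\gamma/4$, and the variance of $u$ under $\nu_{p;-T}$ is at most $T$. By \eqref{energy}, $\E_{T/2}(u)\le1$.
\end{proof}

\subsection{Absence of Codimension One}
We begin with the converse of Lemma \ref{exist}. It plays the role of Colding's volume convergence theorem \cite{Co}.

\begin{lemma}\label{conv}
A pointed sequence with an $n$-chart at $p$ is flat.
\end{lemma}
\begin{proof}
Fix $T>0$ and a small $\rho>0$. Put $a(\tau)=\tr A_p(\tau)$ and $b_q(\sigma)=\tr(A_q(\sigma)-A_q(0))\ge0$. Let $m$ be the probability measure $\rho^{-2}d\nu_{p;-\tau}\,d\tau$ on $\rho^2\le\tau\le2\rho^2$. By the semigroup property and the monotonicity of $a$,
\[
\int b_q(\sigma)\,dm(q)=\rho^{-2}\int_{\rho^2}^{2\rho^2}\big(a(\tau+\sigma)-a(\tau)\big)d\tau\le\frac\sigma{\rho^2}\big(a(2\rho^2+\sigma)-a(\rho^2)\big).
\]
This is $o(1)\sigma$ for $\sigma\le12T$. By \eqref{conc} and Lemma \ref{grad}a we can choose $q$ with $t_q<0$ and
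\[
d^*(p,q)\le C\rho,\qquad\Gamma(q)\to\Id,\qquad\int_0^{12T}b_q(\sigma)\sigma^{-3/2}d\sigma\to0 .
\]
Replace $v$ by $\Gamma(q)^{-1/2}(v-v(q))$. Since $b_q$ is monotone, there are $e_j\to0$ with $|A_q(\sigma)-\Id|\le e_j\sqrt\sigma$ for $\sigma\le6T$. Lemma \ref{grad}b at $q$, with $k=n$, gives for $\tau\le T$
\[
-\tau\N_q'(\tau)\le o(1)(\tau+\tau^{1/8})+C\sqrt\tau\,\|\nabla^2v\|_2 .
\]
By \eqref{energy} and Cauchy--Schwarz, $\int_{\tau/2}^\tau\sigma^{-1/2}\|\nabla^2v\|_2\,d\sigma\le C(e_j\sqrt\tau)^{1/2}$. Summing over dyadic intervals, we get $\N_q(T)\to0$. By Lemma \ref{base}b, $\N_p(T)\ge-C\rho/\sqrt T-o(1)$. Now let $\rho\to0$.
\end{proof}

\begin{lemma}\label{codim}
A pointed sequence that is self-similar at $p$ and has an $(n-1)$-chart at $p$ is flat.
\end{lemma}
\begin{proof}
Suppose first that the manifolds are oriented. Let $\zeta$ be the vector field dual to $*(dv^1\wedge\dots\wedge dv^{n-1})$. Put $X=\chi(\Gamma)\zeta/|\zeta|$, where $0\le\chi\le1$ is a fixed cutoff supported in $|\Gamma-\Id|\le\frac12$ with $\chi(\Id)=1$. Then
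\[
|X|\le1,\qquad X\perp\nabla v^a,\qquad|\nabla X|\le C|\nabla^2v|,\qquad\|X\|_2\to1 .
\]
Fix $T>0$. By \eqref{hess} and \eqref{sol} there are $\tau\in[T,2T]$ at which $\|\nabla^2v\|_2+\|\Psi\|_2\to0$. Let $\Div_fX=\Div X-\langle\nabla f,X\rangle$. At any such times, the weighted Bochner identity and $\Rc\ge\alpha$ give
\[
\|\Div_fX\|_2^2=\int\big(\nabla_iX^k\nabla_kX^i+(\Rc+\nabla^2f)(X,X)\big)d\nu\ge\frac1{2\tau}-o(1).
\]
On the other hand $X\perp Y$, so Lemma \ref{grad}b with $k=n-1$ gives
\[
\|\Div_fX\|_2^2\le\Big\|\nabla f-\frac Y{2\tau}\Big\|_2^2+o(1)\le\frac1{2\tau}-\int S\,d\nu+o(1).
\]
Thus $2\tau\|\Div_fX\|_2^2\to1$ and $\int S\,d\nu\to0$. By \eqref{S}, $\frac d{d\tau}\int S\,d\nu\le-2\|\alpha\|_2^2$. As $T$ was arbitrary, it follows that $\int_T^{2T}\|\alpha\|_2^2\,d\tau\to0$. We may therefore choose $\tau$ so that also $\|\nabla^2f-g/2\tau\|_2\to0$.

Let $\chi_1$ be a cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. At time $-\tau$ put
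\[
y=2\tau\,\chi_1(|\nabla f|/L)\,\langle\nabla f,X\rangle,\qquad L\ge1 .
\]
Since $\nu\{|\nabla f|\ge L\}\le n/\tau L^2$, differentiation gives
\[
\|\nabla y-X\|_2\le C(n,T)\big(L^{-1}+L\|\nabla X\|_2+\|\nabla^2f-g/2\tau\|_2\big).
\]
This tends to $0$ if $L\to\infty$ slowly. Then $\|\nabla y\|_2\to1$ and
\[
1-o(1)=\int\langle\nabla y,X\rangle\,d\nu\le\Var(y)^{1/2}\|\Div_fX\|_2 ,
\]
so $\Var(y)\ge2\tau-o(1)$. Extend $y$ calorically. By \eqref{energy}, $\E_\sigma(y)\to1$ for every $\sigma\in(0,T]$. We have $\E_\tau(y,v^a)\to0$, and Cauchy--Schwarz for $\E_\tau-\E_\sigma$ gives $\E_\sigma(y,v^a)\to0$. Letting $T\to\infty$ slowly, we obtain an $n$-chart $(v,y)$. Lemma \ref{conv} now applies.

Suppose next that the manifolds are not orientable. Lift the flows to the orientation covers $\tilde M$, with deck involution $\iota$. The chart lifts to a chart at a lift $\tilde p$ of $p$. The lift of $K_p$ is $K_{\tilde p}+K_{\iota\tilde p}$, and $\log(1+z)\le\sqrt z$. Hence, with $Z$ formed from $\tilde p$ and $\iota\tilde p$,
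\begin{equation}\label{cover}
0\le\N_{\tilde p}-\N_p=\int\log\Big(1+\frac{K_{\iota\tilde p}}{K_{\tilde p}}\Big)d\nu_{\tilde p}\le Z\le1 .
\end{equation}
After passing to a subsequence and blowing down, the lifted sequence is self-similar at $\tilde p$. This does not change the limit $N$ at $p$, and $v$ remains a chart. By the oriented case the lifted sequence is flat.

We claim that $d^*(\tilde p,\iota\tilde p)\to\infty$. If not, then along a subsequence $\iota$ takes bounded subsets of the slice $t=0$ to bounded subsets. By Lemma \ref{exist} and Proposition \ref{geom}a, each bounded subset lies in a bounded contractible one. We can thus build maps $\mathbb S^k\to\tilde M$ with bounded image that intertwine the antipodal map with $\iota$, for $k=0,\dots,n+1$. Indeed, at each step we extend over one hemisphere by contractibility and over the other by symmetry. The induced map $\mathbb{RP}^{n+1}\to M$ pulls the class of the cover back to the generator of $H^1(\mathbb{RP}^{n+1};\mathbb Z_2)$. This is impossible, since the $(n+1)$-st power of that generator is nonzero.

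It follows that $W_1(\nu_{\tilde p;-1},\nu_{\iota\tilde p;-1})\to\infty$. By Lemma \ref{two}, $Z\to0$ at time $-1$, and \eqref{cover} gives $N=0$.
\end{proof}

\begin{proposition}\label{count}
There is $C_2=C_2(n)\ge1$ with the following property. Given $\ep,\gamma\in(0,1)$ and $\Lambda$, there is $\eta\in(0,1)$ such that $m\le C_2\gamma^{2-n}$ whenever $t-r^2/\eta\in I$ and the points $q_1,\dots,q_m$ at time $t$ satisfy
\begin{gather*}
d^*(q_1,q_a)\le r,\qquad d^*(q_a,q_b)>\gamma r\quad(a\ne b),\\
-\Lambda\le\N_{q_a}(r^2)\le-\ep,\qquad\N_{q_a}(\eta r^2)-\N_{q_a}(r^2/\eta)\le\eta .
\end{gather*}
\end{proposition}
\begin{proof}
Otherwise, after rescaling to $r=1$, we get a pointed sequence with $p=q_1$ and a fixed $m>C_2\gamma^{2-n}$. Along a subsequence it is self-similar at every $q_a$, with limit $N\le-\ep$. For $a<b$ let $u^{ab}$ be given by Lemma \ref{cone} for the pair $q_a,q_b$. For fixed $\tau\ge16$, Lemmas \ref{base}a and \ref{srf}a,c give
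\[
\int|\nabla u^{ab}|^2d\nu_{p;-\tau}\le C\Big(\int|\nabla u^{ab}|^4d\nu_{q_a;-\tau}\Big)^{1/2}\le C\int|\nabla u^{ab}|^2d\nu_{q_a;-3\tau}\le C .
\]
For a coefficient vector $c=(c_{ab})$ put $u_c=\sum c_{ab}u^{ab}$. By Helly's theorem and Lemma \ref{base}c, along a subsequence the limits
\[
Q(c)=\lim_{\tau\to\infty}\lim_{j\to\infty}\E_\tau(u_c),\qquad\lambda_a(c)=\lim_{j\to\infty}\big(u_c(q_a)-u_c(p)\big)
\]
exist, the energy being based at $p$, and $|\lambda_a|\le CQ^{1/2}$.

Let $k$ be the rank of $Q$. The $\lambda_a$ are linear functionals of norm at most $C$ on the $k$-dimensional Euclidean space defined by $Q$. Testing on $u^{ab}$ shows that $\|\lambda_b-\lambda_a\|\ge\gamma/C$. Hence $m\le(C/\gamma)^k$. If $C_2(n)$ is large, this forces $k\ge n-1$.

Take $n-1$ combinations that are orthonormal for $Q$. After blowing down they form an $(n-1)$-chart at $p$, and the sequence is still self-similar with limit $N$. Lemma \ref{codim} gives $N=0$, a contradiction.
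\end{proof}

\subsection{Proofs of Main Results}
\begin{proof}[Proof of Theorem \ref{reg}]
If the theorem fails, counterexamples rescaled to $r=1$ form a flat sequence. Take an $n$-chart $v$ with $v(p)=0$, and let $U=U(1)$. We show that all conclusions hold for large $j$.

Proposition \ref{geom} gives the diffeomorphism and the volume estimate. The inclusion in {\bf b} follows from $d^*\le d_0$ and Proposition \ref{geom}c. The inclusions in {\bf c} follow from Lemma \ref{base}c and the definition of $U$.

Let $q=(x,t)$ and $q'=(y,t)$ be distinct points of $U$. Then $d=d_t(x,y)\le2+o(1)$ by Proposition \ref{geom}c. Apply the same proposition to the rescaled chart of Proposition \ref{scale}b with $r=d$. It gives
\[
\big|A_q(d^2)^{-1/2}(v(q')-v(q))\big|=(1+o(1))\,d .
\]
By Proposition \ref{scale}a,
\[
(1-o(1))\min(d,1)^{o(1)}\,d\le|v(q')-v(q)|\le(1+o(1))\,d .
\]
Since $(1-\ep)2^\ep<1$, this implies {\bf a}. Finally, rescale instead with $r=d^*(q,q')$. The rescaled chart is bounded by $C$ at $q'$, by Lemma \ref{base}c. So Proposition \ref{geom}c gives $d\le Cd^*(q,q')$.
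\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
We may take $r=1$.

{\bf a.} Let $0\le\chi\le1$ be supported in $B_0(x_0,1)$, equal to $1$ on $B_0(x_0,\frac34)$, with $|\nabla\chi|\le5$. Under $\nu_{p;0}$ the function $d_0(x_0,\cdot)$ has variance at most $2\delta^2$, and it is less than $\frac12$ with probability at least $\frac12$. Hence $m=\int\chi^2d\nu_{p;0}\ge1-C\delta^2$.

By symmetrization, the isoperimetric hypothesis and the Euclidean logarithmic Sobolev inequality \cite{Gr} give
\[
\int\big(4t|\nabla\psi|^2-\psi^2\log\psi^2\big)d\mu_0-\frac n2\log(4\pi t)-n\ge\log(1-\delta)
\]
for all $\psi\in C_c^\infty(B_0(x_0,1))$ with $\int\psi^2d\mu_0=1$. Take $\psi=\chi\sqrt{K_p/m}$ and integrate by parts. Using $z\log z\ge z-1$, we obtain
\begin{align*}
\int\chi^2w\,d\nu_{p;0}&\ge m\big(\log(1-\delta)-t-\log m\big)+\int\big(\chi^2\log\chi^2-4t|\nabla\chi|^2\big)d\nu_{p;0}\\
&\ge-C\delta .
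\end{align*}
Let $\phi=P(\chi^2)$. Then $0\le\phi\le1$, $|\nabla\phi|\le10$, and $\int\phi\,d\nu=m$ at all times. By Lemma \ref{ent}a, $\int\phi w\,d\nu$ is nondecreasing in time. At $\tau=t/2$ we therefore have
\[
-C\delta\le\int\phi\,\tau(|\nabla f|^2+S)\,d\nu+\int\phi\,(f-n)\,d\nu-2\tau\int\langle\nabla\phi,\nabla f\rangle\,d\nu .
\]
At this time $\tau S\ge-\frac n2$ on all of $M$, by \eqref{S}. So the first term is at most $\tau\F+\frac n2(1-m)\le\frac n2+C\delta^2$. By Lemma \ref{ent}b, the second is at most $m(\N_p(\tau)-\frac n2)+C\sqrt{1-m}$, and the third is at most $C\delta$. Hence $\N_p(t/2)\ge-C\delta$.

{\bf b.} Let $\delta_1=\delta(n,\frac1{10})$ be as in Theorem \ref{reg}, and put $c=\delta_1/4$. Let $L=L(n)$ be a large constant. Take $\delta_0$ so small that $L\delta_0\le\frac18$ and that {\bf a} yields $\N_p(t/2)\ge-\delta_1$.

Call a time $t$ good if some $p$ with $t_p=t$ satisfies $W_1(\nu_{p;0},\delta_y)\le L\sqrt t$. If $t\le\delta^2$, such a point satisfies the hypothesis of {\bf a}, by Markov's inequality. All small times are good, because $\int d_0^2(y,\cdot)\,d\nu_{(y,t);0}\le2nt+o(t)$ as $t\to0$.

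Suppose that $t$ is good and $(1+c)t\le\min(T,\delta^2)$. Theorem \ref{reg} applies at $p$ with $r^2=\delta_1t/2$. It provides a point $q$ at time $(1+c)t$ with $d^*(p,q)\le C\sqrt t$. Then
\[
W_1(\nu_{q;0},\delta_y)\le(L+C)\sqrt t\le L\sqrt{(1+c)t}
\]
if $L(n)$ is large enough. So $(1+c)t$ is good, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
We may take $r=1$. By Lemma \ref{base}b, $\N_q(\frac12)\ge-\Lambda'$ with $\Lambda'=\Lambda+C$, whenever $t_q=t_p$ and $d^*(p,q)\le\frac1{100}$. Fix $\gamma\in(0,\frac12)$ with $C_2\le\gamma^{-\beta/2}$. Let $\eta$ be given by Proposition \ref{count} for $\ep,\gamma,\Lambda'$. Put $r_i=\gamma^i/50$, and let $k$ be the least index with $r_k\le\rho$.

Call $i\in\{0,\dots,k-1\}$ good for $q\in\Sigma_\rho$ if
\[
r_i^2/\eta\le\tfrac12\qquad\text{and}\qquad\N_q(\eta r_i^2)-\N_q(r_i^2/\eta)\le\eta .
\]
The intervals $[\eta r_i^2,r_i^2/\eta]$ have bounded overlap, and $\N_q$ is monotone with values in $[-\Lambda',0]$ on $(0,\frac12]$. So each $q$ has at most $N_0=N_0(\eta,\gamma,\Lambda')$ bad indices. Sorting the points by their sets of bad indices divides $\Sigma_\rho$ into at most $(k+1)^{N_0}$ classes.

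Each class lies in one ball of radius $r_0$ centered in the class. Given a cover by balls of radius $r_i$ centered in the class, choose in each ball a maximal $r_{i+1}$-separated subset of the class that contains the center. For $i<k$ we have $\N_q(r_i^2)\le\N_q(\rho^2)<-\ep$. So if $i$ is good, this subset has at most $C_2\gamma^{2-n}$ points by Proposition \ref{count}. In any case it has at most $C_3=C_3(n,\gamma,\Lambda')$ points by Lemma \ref{pack}b.

After $k$ steps, $\Sigma_\rho$ is covered by at most
\[
(k+1)^{N_0}C_3^{N_0}\gamma^{-k(n-2+\beta/2)}\le C(n,\ep,\beta,\Lambda)\,\rho^{-(n-2+\beta)}
\]
balls of radius $\rho$. The volume bound follows from Lemma \ref{pack}a.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Lemmas \ref{base}b and \ref{pack}b show that the $X_j$ are uniformly totally bounded, so they subconverge to some $X$. For each $k\ge1$, the functions $q\mapsto\N_q(4^{-k})$ are uniformly bounded and equicontinuous by Lemma \ref{base}b. Along a subsequence they converge uniformly to continuous functions $N_k$ on $X$. With $\delta=\delta(n,\frac1{10})$, put
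\[
\Sigma=\{z\in X:\ N_k(z)\le-\delta\text{ for all }k\}.
\]
This set is closed. For each large $k$, its points are limits of points of $\Sigma_{2^{-k}}$, formed with $\ep=\delta/2$. By Theorem \ref{sing}, $\Sigma$ has upper Minkowski dimension at most $n-2+\beta$ for every $\beta>0$.

Let $z\in B(p_\infty,1/100)\setminus\Sigma$, and let $q_j\to z$. Theorem \ref{reg} applies at $q_j$ with a radius $r$ independent of $j$. We take $r$ so small that the slices $U_0$ lie in $X_j$. By parts {\bf a} and {\bf c} of that theorem, the maps $v^{-1}:B_r\to X_j$ are uniformly H\"older and have uniformly Lipschitz inverses. Their images contain the balls of radius $r/C$ about $q_j$. By the Arzel\`a--Ascoli theorem they subconverge to a bi-H\"older embedding that sends $0$ to $z$ and covers a neighborhood of $z$.
\end{proof}

\end{document}
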